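# Synchronization Thresholds of Two Coupled Bursting Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two electrically coupled neurons can synchronize their slow oscillations and their tonic spikes, yet fail to synchronize the spikes within bursts. We derive the threshold for spike synchronization in smooth neuron models of any dimension whose bursts begin and end at a saddle-node on an invariant circle. Synchrony is first lost at the edges of a burst. The number of spikes slipped at each edge is the integer nearest to an explicit combination of three measurable quantities. For slow-wave bursters with mismatch $\delta$ and time-scale ratio $\varepsilon$, where $\varepsilon^2\ll\delta\ll\varepsilon$, slow oscillations and tonic spikes lock at a coupling of order $\delta$. Spikes within bursts lock only at a coupling proportional to $(\delta^2/\varepsilon)^{1/3}$, and we give the constant in closed form.

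---

A bursting neuron carries two rhythms, and coupling can lock one without locking the other. Elson *et al.* [1] showed this in two pyloric neurons of the lobster. The natural electrical synapse synchronized their slow oscillations and their tonic spikes, but spikes within bursts locked only when extra coupling was added. How far apart are these thresholds? Where in a burst is synchrony lost? Does the difference between tonic firing and bursting require the shunting proposed in Ref. [1]?

The separation has since been reproduced in circuits and simulations [2] and located numerically from transverse Lyapunov exponents [3]. Izhikevich noted that the frequency sweep in a burst hinders spike synchronization [4]. Spike phases have been analyzed in elliptic bursters whose bursts are assumed synchronous [5]. Phase reduction with slowly varying parameters [6] applies inside a burst, but not at edges where the spike period diverges. To our knowledge, none of this work gives the spike threshold in closed form. Here we obtain it, with proof, for parabolic bursters [7].

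Let $g$ be the coupling, $\delta$ the mismatch between the cells, and $\varepsilon$ the ratio of time scales, so that a burst holds of order $1/\varepsilon$ spikes. The regimes are as follows. (i) Tonic spikes lock at $g\sim\delta$. (ii) Slow oscillations also lock at $g\sim\delta$, but keep a lag of order $\delta/g$. (iii) This lag makes the spikes slip at all couplings up to a much larger value $g_*\propto(\delta^2/\varepsilon)^{1/3}$. (iv) At each edge of a burst the slips disappear one by one, at couplings in the ratios $\cdots:5^{-1/3}:3^{-1/3}:1$. Regimes (i) and (ii) follow from classical arguments. Regimes (iii) and (iv) are our results.

We describe the pair by

$$
\dot x_i=f(x_i,y_i)+gD(x_j-x_i)+O(\varepsilon),\qquad 
\dot y_i=\varepsilon\,[h(x_i,y_i)+q_i(t)]. \tag{1}
$$

The vector $x_i$ holds the voltages and fast gates of any number of compartments, such as soma, neuropil and axon. The constant matrix $D$ selects the voltage at the junction. The vector $y_i$ holds the slow variables. The functions $f,h$ are smooth, the $O(\varepsilon)$ term is arbitrary, and the $q_i$ are any signals with $|q_i|\le Cg$. Throughout, $C$ denotes constants independent of $\varepsilon,g,\delta$.

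Our first assumption defines parabolic bursting.

**(A)** The system $\dot x=f(x,y)$ has a normally attracting invariant circle $x=X(\theta,y)$. On one side of a hypersurface in $y$, called the fold, the circle carries two equilibria. They merge on the fold in a nondegenerate saddle-node. On the other side the circle is a limit cycle.

We need the circle only on the spiking side and in a thin layer on the resting side. There its tangential exponents are zero or small. Its stable fibers therefore define a map $\Theta(x,y)$, as smooth as needed, that carries the nearby flow onto the flow $\dot\theta=F(\theta,y)$ on the circle [8]. The Morse lemma and a rescaling let us choose $\theta$ so that

$$
F=a(\theta,y)\left[4\sin^2\tfrac\theta2+u(y)\cos^2\tfrac\theta2\right],\qquad a>0,\quad a(0,y)=1. \tag{2}
$$

The fold is $u=0$, and we call $u$ the drive. For $u>0$, let $\Omega(y)$ be the angular frequency of spiking. Put $Z=\Omega/F$ and define the spike phase $\Phi(\theta,y)=\int_\pi^\theta Z\,d\theta$.

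From now on $y=y_1$, $\Delta=u(y_1)-u(y_2)$, and $m$ is a constant bound on $|y_1-y_2|$. Normal attraction keeps $x_i$ within $O(g+\varepsilon)$ of $X(\theta_i,y_i)$, where $\theta_i=\Theta(x_i,y_i)$. Differentiating $\theta_i$ gives

$$
\begin{aligned}
\dot\theta_1&=F(\theta_1,y)+gG(\theta_1,\theta_2)+O(\varepsilon+g^2+gm),\\
\dot\theta_2&=F(\theta_2,y)-\Delta+gG(\theta_2,\theta_1)+O(\varepsilon+g^2+gm+m|\theta_2|).
\end{aligned}\tag{3}
$$

Here $G(\theta,\theta')=\partial_x\Theta\cdot D[X(\theta',y)-X(\theta,y)]$, with $\partial_x\Theta$ taken at $X(\theta,y)$, and $|\theta|$ is the distance from $0$ on the circle. Set

$$c=\partial_{\theta'}G(0,0),\qquad \gamma=cg.$$

The spike phase difference is $\psi=\Phi(\theta_1,y)-\Phi(\theta_2,y)$. Write $\Gamma$ for $Z(\theta_1)G(\theta_1,\theta_2)$ as a function of the two phases. The averaged interaction is the odd function

$$
H(\psi,y)=\frac1{2\pi}\int_0^{2\pi}[\Gamma(\varphi+\psi,\varphi)-\Gamma(\varphi,\varphi+\psi)]\,d\varphi. \tag{4}
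$$

Our second assumption says that weak coupling synchronizes tonic spikes at each level of drive.

**(B)** We have $c>0$ on the fold. For some $\psi_*\in(0,\pi)$, $H(\psi_*,y)$ is negative and bounded away from zero along the burst.

We show below that the second part follows from the first when $u$ is small. Regime (i) is now classical [9]. If injected current holds the $y_i$ at a stable equilibrium with $u>0$ where (B) holds, cells that differ by $O(\delta)$ obey the averaged equation $\dot\psi=gH+O(\delta+g^2)$. They lock once $g>C\delta$.

We consider the slow oscillations next. In a slow-wave burster [7], $h=h(y)$ has a stable hyperbolic cycle $Y(s)$, where $s=\varepsilon t$. We take

$$q_i=\delta p_i(y_i,s)+gk(y_i,y_j),\qquad k(y,y)=0.$$

The bounded terms $p_i$ may vary irregularly with $s$. Let $S(y)$ be the asymptotic phase of the cycle, with $S(Y(s))=s$. The lag is $\alpha=S(y_1)-S(y_2)$, and the detuning is $\xi=\nabla S(y_1)\cdot p_1-\nabla S(y_2)\cdot p_2$. We assume that $\kappa=2\nabla S\cdot(\partial_2k)Y'$ has a positive mean $k_0$ over the cycle.

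While $\alpha=O(\delta/g)$, the forcing $q_i$ is $O(\delta)$. Each $y_i$ then stays within $O(\delta)$ of the cycle, and

$$d\alpha/ds=\delta\xi-g\kappa\alpha+O(g\delta+g\alpha^2).$$

For $\delta\ll g\ll1$, integrating this equation confirms the bound on $\alpha$. After a transient it gives

$$
\alpha=\frac{\delta d}{k_0g}+O\!\left(\delta+\frac{\delta^2}{g^2}\right),\qquad y_1-y_2=\alpha Y'+O(\delta+\alpha^2). \tag{5}
$$

Here $d$ is the average of $\xi$ over the past, with weight $k_0g\,e^{-k_0g(s-s')}$. For a time-independent mismatch, $d$ tends to the mean detuning over the cycle. If that mean is nonzero, $\alpha$ drifts when $g$ is below a multiple of $\delta$ [9]. This is regime (ii).

For the spikes we return to the general Eq. (1), in which spikes may act back on the slow variables and the slow motion may be chaotic. We follow one burst as $\varepsilon\to0$. On the time scale $\varepsilon t$, let $y$ converge uniformly to a path that starts close to the fold on its resting side. The path crosses the fold at $y_{\rm on}$ and stays in $u>0$ until it returns at $y_{\rm off}$. Put

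$$B(\theta,y)=\nabla u\cdot h(X(\theta,y),y),\qquad b(y)=B(0,y),$$

and assume $b(y_{\rm on})>0>b(y_{\rm off})$. Both cells start at rest, that is, within $O(g+\varepsilon)$ of their stable equilibria.

Let $\ell=\ln(1/\varepsilon)$. We follow $\psi$ from the time $t_{\rm on}$ when $u$ first reaches $\varepsilon^{2/3}\ell^4$ to the time $t_{\rm off}$ when it falls back to this level at the end of the burst. This omits only $O(\ell^6)$ spikes. A *slip* is a net passage of $\psi$ through an odd multiple of $\pi$. The burst is *locked* if $|\psi|<\pi$ throughout.

**Theorem 1.** *Assume (A) and (B), and fix $\nu>0$. Let $\varepsilon\to0$ with $\varepsilon^{1-\nu}\le g\le\varepsilon^{1/3+\nu}$ and $|y_1-y_2|\le m=C\sqrt{g\varepsilon}$. At $t_{\rm on}$ and at $t_{\rm off}$ put $\sigma=\varepsilon|b|$ and*

$$
n=\frac{\Delta^2}{8\gamma\sigma}. \tag{6}
$$

*Suppose both values of $n$ converge to limits that are not half-integers. Then, for small $\varepsilon$, the number of slips at each edge is exactly the integer nearest to $n$. Their direction is the sign of $\Delta$, and there are no slips between the edges. In particular, the burst is locked if and only if $\Delta^2<4\gamma\sigma$ at both edges.*

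Combining this with Eq. (5) gives the threshold itself.

**Theorem 2.** *Consider slow-wave bursters satisfying these assumptions on the cell and the burst, with $\varepsilon^{2-3\nu}\le\delta\le\varepsilon^{1+3\nu}$ and with $d$ tending to a nonzero constant. Let $\delta\ll g\le\varepsilon^{1/3+\nu}$, so that the slow oscillations are synchronized. For each edge $e\in\{{\rm on},{\rm off}\}$ put*

$$
g_e=\left(\frac{|b(y_e)|\,d^2}{4\,c(y_e)\,k_0^2}\,\frac{\delta^2}{\varepsilon}\right)^{1/3},\qquad g_*=\max(g_{\rm on},g_{\rm off}). \tag{7}
$$

*Fix $\eta>0$ and keep $|g/g_{\rm on}-1|>\eta$. For small $\varepsilon$, a burst started from rest is locked if $g>(1+\eta)g_*$ and is not locked if $g<(1-\eta)g_*$. When $g/g_*$ stays bounded away from zero, Theorem 1 applies with $n=\frac12(g_e/g)^3+o(1)$. The $N$th slip at edge $e$ therefore appears at $g=(2N-1)^{-1/3}g_e$.*

The proofs use an explicit approximation to the spike phase near the fold. For small $\omega\ge\varepsilon^{1/3}$ define

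$$\rho^2=4\sin^2\tfrac\theta2+\omega^2\cos^2\tfrac\theta2,\qquad \beta=\int_\pi^\theta\frac{2\omega\,d\theta}{\rho^2}.$$

Then $2\tan(\theta/2)=-\omega\cot(\beta/2)$, so that

$$
1-\cos\beta=\frac{2\omega^2\cos^2(\theta/2)}{\rho^2},\qquad 
\sin\beta=-\frac{2\omega\sin\theta}{\rho^2},\qquad 
\frac{\partial\beta}{\partial\omega}=\frac{\sin\beta}{\omega}. \tag{8}
$$

The quantity $\rho$ is comparable to $\omega+|\theta|$, and

$$\oint d\theta/\rho^2=\pi/\omega,\qquad \oint d\theta/\rho=O(\ell).$$

Subscripts denote values at $\theta_i$, and $r=\rho_1+\rho_2$. The first lemma says that $r$ is small on average, although it is of order one during a spike.

**Lemma 1.** *Suppose $|u|+m\le C\omega^2$ and $g\ell/\omega\to0$ on a time interval of length $1/\omega$, with $\omega$ fixed. Then $\int r\,dt=O(\ell)$ over this interval.*

*Proof.* Equation (3) gives $\dot\theta_i=a\rho_i^2+O(\omega^2+gr)$. Let $R=\int r\,dt$. Dividing by $\rho_i^2$ and integrating shows that $\theta_i$ makes at most $C(1+gR/\omega)$ net turns. Dividing by $\rho_i$ instead gives

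$$\int\rho_i\,dt\le C\int\frac{d\theta_i}{\rho_i}+C\Big(1+\frac{gR}\omega\Big)\le C\ell\Big(1+\frac{gR}\omega\Big).$$

Sum over $i$ and absorb the last term. ∎

Now let $\omega^2=\max(u,\varepsilon^{2/3})$. Since $\dot u=O(\varepsilon)$, $\omega$ changes by a bounded factor in time $1/\omega$. Summing Lemma 1 over such intervals gives, for any power $w$ of $\omega$,

$$
\int wr\,dt\le C\ell\left(\int w\omega\,dt+\sup w\right). \tag{9}
$$

Also $\dot u=\varepsilon[b(y)+O(r)]$. Near an edge, where $\omega\ell\to0$, it follows that

$$
u(t)-u(t')=\pm\sigma(t-t')[1+o(1)]+O(\varepsilon\ell). \tag{10}
$$

The second lemma extends phase reduction into the edge of the burst.

**Lemma 2.** *Let $I$ be a time interval near one edge on which $\psi$ is bounded, $\omega=\sqrt u$, and*

$$
\omega,\quad \frac g\omega,\quad \frac m{\omega^2},\quad \frac\varepsilon{\omega^3},\quad \frac{\varepsilon+g^2}m\ \le\ \ell^{-5}. \tag{11}
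$$

*Put $Q=1+\int_I(g+m/\omega)\,dt$. Over $I$, the change in $\Delta$ is $O(\varepsilon\ell Q)$, and the change in $\psi$ is*

$$
\int_I\left(\frac\Delta\omega-2\gamma\sin\psi\right)dt+O(\ell^{-3}Q). \tag{12}
$$

*Proof.* By Eq. (2), $\Phi$ is $\Omega/2\omega$ times the integral of $d\beta/a$. Since $1/a-1=O(|\theta|)$, the integral $\int(1/a-1)\,d\beta$ over at most one turn is $O(\omega\ell)$. Its $y$-derivative is $O(\ell/\omega)$. Hence $\Omega/2\omega=1+O(\omega\ell)$, and by Eq. (8),

$$
\Phi=\beta+O(\omega\ell),\qquad Z=\frac{1-\cos\beta}\omega+O(\ell),\qquad 
\partial_y\Phi\cdot\dot y=\frac{\dot u}{2u}\sin\beta+O\!\left(\frac{\varepsilon\ell}\omega\right). \tag{13}
$$

We also have $Z=(2\omega/\rho^2)[1+O(\rho+\omega\ell)]$.

Put $W(\theta)=G(0,\theta)$. Since $G$ vanishes on the diagonal,

$$W=c\sin\theta+O(\rho^2),\qquad G(\theta_1,\theta_2)=-c\sin\theta_1+W_2+O(\rho_1r).$$

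Equation (8) then gives

$$
\begin{aligned}
-cZ\sin\theta&=c\sin\beta+O(\ell\rho),\\
(1-\cos\beta)W/\omega&=-c\sin\beta+O(\rho),\\
W\sin\beta/\omega&=-c(1+\cos\beta)+O(\rho).
\end{aligned}
$$

With $\tilde\psi=\beta_1-\beta_2=\psi+O(\omega\ell)$, expand

$$1-\cos\beta_1=(1-\cos\tilde\psi)+\cos\tilde\psi\,(1-\cos\beta_2)+\sin\tilde\psi\,\sin\beta_2 .$$

When we multiply by $W_2/\omega$, the oscillating terms add up to $-c\sin\beta_1$. They cancel the term $-cZ_1\sin\theta_1$, and there remains

$$
Z_1G(\theta_1,\theta_2)=-c\sin\psi+(1-\cos\psi)\frac{W_2}\omega+O(\ell r). \tag{14}
$$

The same formula holds with the cells exchanged. Equations (3), (13) and (14) yield

$$
\begin{aligned}
\dot\psi={}&\frac\Delta\omega-2\gamma\sin\psi-\frac\Delta\omega\cos\beta_2+\frac{\varepsilon b}{2u}(\sin\beta_1-\sin\beta_2)\\
&-\frac g\omega(1-\cos\psi)(W_1-W_2)+O\!\left(g\ell r+m\ell+\frac{\varepsilon\ell+g^2}\omega+\frac{\varepsilon r}{\omega^2}\right).
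\end{aligned}\tag{15}
$$

By Eq. (10), $\int_I\varepsilon\omega^{-2}dt=O(\ell)$. With Eqs. (9) and (11), the remainder in Eq. (15) integrates to $O(\ell^{-3}Q)$.

It remains to bound the three oscillating terms. Let

$$E=\frac{m+gr}\omega+\frac\varepsilon{\omega^2},\qquad\text{so that}\qquad \int_IE\,dt=O(\ell Q).$$

Equation (3) gives $\dot\psi=O(E)$ and $\dot\beta_i=2\omega+O(\omega r+E)$. From Eq. (1),

$$\dot\Delta=\varepsilon[B_1-B_2+O(m+g)]=O(\varepsilon r).$$

The first two oscillating terms have the form $w\cos\beta_i$ or $w\sin\beta_i$, with $|w|\le C(m/\omega+\varepsilon/\omega^2)\le C\omega\ell^{-5}$. Multiply them by $1=\dot\beta_i/2\omega+O(r+E/\omega)$. The error integrates to $O(\ell^{-3}Q)$. Integrate the main part by parts. The boundary terms are $O(\ell^{-5})$. The derivative of $w/\omega$ is $O(\varepsilon r/\omega^2+\ell^{-5}\varepsilon/\omega^2)$, whose integral is $O(\ell^{-3})$.

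For the third term, let $V(\theta,y)$ be smooth with $V(0,y)=0$, and put $J=\int_{\theta_2}^{\theta_1}V\,d\theta/F$. Since $V/F=O(1/\rho)$ and $\psi$ is bounded, Eq. (3) gives

$$
J=O(\ell),\qquad \dot J=V_1-V_2+O(E). \tag{16}
$$

Take $V=W$ and integrate by parts. The factor $(g/\omega)(1-\cos\psi)$ is $O(\ell^{-5})$ and has derivative $O(\ell^{-5}E)$. The third term therefore contributes $O(\ell^{-3}Q)$, which proves Eq. (12). Taking $V=B-b$ in Eq. (16) gives the bound on the change in $\Delta$. ∎

Averaging Eq. (14) over a spike period, with $\ell$ replaced by $\ln(1/\omega)$, shows that $H=-2c\sin\psi+O(\omega\ln^2\omega)$. This justifies the remark after (B). The sine law is known for quadratic integrate-and-fire neurons under constant drive [4,10]. Lemma 2 extends it to the slow passage through the fold in any model satisfying (A).

*Proof of Theorem 1.* We follow the burst in order.

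*Passage through the fold.* Let $K$ be a large constant. While $u\le-K\varepsilon^{2/3}$, both $\theta_i$ stay in $[-2\sqrt{|u|},-\frac12\sqrt{|u|}]$. Indeed, at the endpoints $F$ points inward with size of order $|u|$. It dominates the perturbations, which are $O(g\sqrt{|u|}+m)$, and the speed of the endpoints, which is $O(\varepsilon/\sqrt{|u|})$. In this interval $\partial_\theta F\le-\frac12\sqrt{|u|}$, and $G=O(|\theta_1-\theta_2|)$. The difference therefore contracts, and $\theta_1-\theta_2=O(m\varepsilon^{-1/3})$ when $u$ reaches $-K\varepsilon^{2/3}$.

From then until $t_{\rm on}$, use $\omega^2=\max(u,\varepsilon^{2/3})$. Initially $\beta_1-\beta_2=O(m\varepsilon^{-2/3})$. Equations (3) and (8) give

$$
\dot\beta_i=2\omega+\frac{u-\omega^2}\omega(1-\cos\beta_i)+\frac{\dot\omega}\omega\sin\beta_i+O\!\left(\omega r+\frac{m+gr}\omega\right).
$$

By Eq. (10), this stage lasts $O(\varepsilon^{-1/3}\ell^4)$. By Eq. (9), the remainder integrates to $O(\varepsilon^{\nu/2}\ell^C)$. The explicit terms are the same for both cells. Their Lipschitz constant in $\beta_i$ is $O(\varepsilon/\omega^2)$, with integral $O(\ln\ell)$. Gronwall's inequality gives $\beta_1-\beta_2=O(\varepsilon^{\nu/2}\ell^C)$, so $\psi(t_{\rm on})\to0$.

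*Onset.* From $t_{\rm on}$ until $\omega=\ell^{-5}$, conditions (11) hold. Shift the time origin so that $u=\sigma t[1+o(1)]$, and put $\zeta=\sqrt{2\gamma t}$. Then $\zeta(t_{\rm on})\to0$. On any fixed range $\zeta\le\Lambda$ we have $Q=O(1)$, so $\Delta$ changes by $o(m)$. By Eq. (12) and Gronwall's inequality, $\psi$ converges uniformly to the solution of

$$
\frac{d\psi}{d\zeta}=2\lambda-2|\zeta|\sin\psi,\qquad 
\lambda=\lim\frac{\Delta}{\sqrt{2\gamma\sigma}},\qquad \lambda^2=4n, \tag{17}
$$

with $\psi(0)=0$. The boundedness needed in Lemma 2 follows by continuation, since this solution is bounded on $[0,\Lambda]$. We show below that it tends to a multiple $\psi_\infty$ of $2\pi$.

*Middle of the burst.* Choose $\Lambda$ large. For $\zeta\ge\Lambda$ we have $|\Delta|/\omega\le Cg/\Lambda$. On each interval of length $1/g$, Lemma 2 keeps $\psi$ within $O(1/\Lambda)+o(1)$ of a solution of $\dot\psi=-2\gamma\sin\psi$. This equation contracts toward $\psi_\infty$, so $|\psi-\psi_\infty|<\psi_*$ until $\omega=\ell^{-5}$.

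For $\omega\ge\ell^{-5}/2$, the functions $\Phi$, $\Gamma$, $1/\Omega$ have derivatives bounded by powers of $\ell$, and ordinary averaging applies. Let $P$ be the periodic primitive in $\varphi$ of the integrand in Eq. (4) minus $H$, evaluated at the phase of cell 2. Then $\bar\psi=\psi-gP/\Omega$ satisfies

$$\dot{\bar\psi}=gH(\bar\psi,y)+O\big((m+g^2)\ell^C\big)=g\,[H(\bar\psi,y)+o(1)].$$

By (B), $|\psi-\psi_\infty|\le\psi_*+o(1)$ until $\omega$ falls back to $\ell^{-5}$.

*End of the burst.* Shift time so that $u=\sigma|t|[1+o(1)]$ for $t<0$, and put $\zeta=-\sqrt{2\gamma|t|}$. The time from $\omega=\ell^{-5}$ to $\zeta=-\Lambda$ is much longer than $1/g$. The same contraction gives $\psi-\psi_\infty=O(1/\Lambda)+o(1)$ at $\zeta=-\Lambda$, with no slip on the way. As $\Lambda$ is arbitrary, every subsequential limit of $\psi-\psi_\infty$ solves Eq. (17) for $\zeta<0$, with the new $\lambda$, and tends to zero as $\zeta\to-\infty$.

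*Counting the slips.* If $\lambda=0$, the limit solution vanishes. Otherwise we use the Riccati linearization familiar for Adler's equation [11]. Put $\tan(\psi/2)=-\chi'/(\lambda\chi)$. Equation (17) becomes

$$\chi''+2|\zeta|\chi'+4n\chi=0.$$

At an odd multiple of $\pi$ we have $d\psi/d\zeta=2\lambda$. Slips therefore correspond one to one to zeros of $\chi$, and their direction is the sign of $\lambda$. With $\chi=e^{\mp\zeta^2/2}U$, the upper sign applying at the onset,

$$
-U''+\zeta^2U=(4n\mp1)\,U. \tag{18}
$$

This is the harmonic oscillator.

At the onset, $U'(0)=0$. By Sturm's oscillation theorem, the number of positive zeros of $U$ is the number of even levels $1,5,9,\dots$ below $4n-1$. If $n$ is not a half-integer, $U$ is not an eigenfunction and grows at infinity. Then $\chi$ is asymptotic to a nonzero multiple of $\zeta^{-2n}$, with $\chi'/\chi\to0$. Hence $\psi$ tends to a multiple of $2\pi$, as claimed.

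At the end, the condition at $\zeta=-\infty$ selects the unique decaying $U$, since a growing $U$ gives $|\chi'/\chi|\to\infty$. The number of negative zeros is the number of odd levels $3,7,11,\dots$ below $4n+1$. Moreover, $U(0)\ne0$ unless $n$ is a half-integer.

Both counts equal the number of integers $j\ge0$ with $j+\frac12<n$, which is the integer nearest to $n$. ∎

*Proof of Theorem 2.* By Eq. (5), we may take $m$ of order $\delta/g$, and near each edge $\Delta=b\alpha[1+o(1)]$. Equation (6) then gives $n=\frac12(g_e/g)^3[1+o(1)]$. Also, $g_*$ lies between constant multiples of $\varepsilon^{1-2\nu}$ and $\varepsilon^{1/3+2\nu}$. Passing to subsequences, we have three cases.

If $n$ is bounded, the hypotheses of Theorem 1 on $g$ and $m$ hold. Its proof shows that the burst is locked when both limits of $n$ are below $\frac12$. It also gives a slip when $n_{\rm on}>\frac12$ or $n_{\rm on}<\frac12<n_{\rm off}$, because the existence of one zero needs only $n>\frac12$.

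If $n\to\infty$ and $g\ge\varepsilon^{1-\nu}$, suppose the burst is locked. Consider the onset interval on which $u$ grows from $\varepsilon/g$ to $2\varepsilon/g$. Conditions (11) hold there; in particular, $m/\omega^2=O(\delta/\varepsilon)$. The interval has length of order $1/g$, and both $Q$ and $|\int\Delta\,dt/\omega|$ are of order $\sqrt n$. Equation (12) makes $\psi$ change by an amount of order $\sqrt n$, a contradiction.

If $g<\varepsilon^{1-\nu}$, then $|\alpha|\gg g+\varepsilon$. Choose a fixed arc of the slow cycle on which $u>0$ and $d\Omega/ds\ne0$. On it the phases $\Phi(\theta_i,y_i)$ separate at a rate of order $|\alpha|$, for a time of order $1/\varepsilon$. Their difference is $\psi+o(1)$, and $|\alpha|/\varepsilon\to\infty$. The burst is therefore not locked. ∎

These results account for the state dependence seen in Ref. [1] without any change in membrane resistance. At the edge of a burst the spike frequency varies as $\sqrt u$. A small lag between the slow waves thus produces a frequency mismatch that diverges as $u^{-1/2}$, while the restoring term stays finite. Tonic firing has neither the lag nor the edges. For every $g$ with $\delta\ll g\ll g_*$, the same pair synchronizes its tonic spikes and its slow oscillations but not the spikes within its bursts. The ratio of the thresholds is of order $(\delta\varepsilon)^{-1/3}$, which exceeds $\varepsilon^{-2/3}$.

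The morphology of the cell enters Eq. (6) only through constants. In particular, $c$ is the residue at zero frequency of the input impedance at the junction, for the fast subsystem linearized on the fold. Attenuation and shunting can alter the prefactor in Eq. (7), but not its exponents, as long as (A) and (B) hold.

Theorem 1 can be tested burst by burst, even when the bursts are irregular. Let $\tau=|\Delta|/\sigma$ be the delay between the two slow waves at the firing threshold. Then $n=\sigma\tau^2/8\gamma$. Here $\sigma$ is $\pi^2$ times the slope of the squared firing rate at the edge, and $2\gamma$ is the amplitude of the restoring term in slow tonic firing. No parameter remains to be fitted.

The results are asymptotic, and we have not verified (A) and (B) for the pyloric neurons. Theorem 1 allows spike feedback and chaotic slow motion, but takes the slow mismatch as given. Theorem 2 determines that mismatch only for slow waves that do not depend on the spikes, and only in the stated range of $\delta$. We do not address the regularization of bursts by negative coupling that is also reported in Ref. [1].

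---

[1] R. C. Elson, A. I. Selverston, R. Huerta, N. F. Rulkov, M. I. Rabinovich, and H. D. I. Abarbanel, *Phys. Rev. Lett.* **81**, 5692 (1998).

[2] R. D. Pinto *et al.*, *Phys. Rev. E* **62**, 2644 (2000); P. Varona *et al.*, *Biol. Cybern.* **84**, 91 (2001); N. F. Rulkov, *Phys. Rev. E* **65**, 041922 (2002).

[3] M. Dhamala, V. K. Jirsa, and M. Ding, *Phys. Rev. Lett.* **92**, 028101 (2004).

[4] E. M. Izhikevich, *Int. J. Bifurcation Chaos* **10**, 1171 (2000); *Dynamical Systems in Neuroscience* (MIT Press, 2007), Chaps. 9 and 10.

[5] A. K. Al Azad and P. Ashwin, *SIAM J. Appl. Dyn. Syst.* **9**, 261 (2010).

[6] W. Kurebayashi, S. Shirasaka, and H. Nakao, *Phys. Rev. Lett.* **111**, 214101 (2013); Y. Park and B. Ermentrout, *J. Comput. Neurosci.* **40**, 269 (2016).

[7] G. B. Ermentrout and N. Kopell, *SIAM J. Appl. Math.* **46**, 233 (1986).

[8] N. Fenichel, *Indiana Univ. Math. J.* **26**, 81 (1977). The stable foliation of a smooth, normally attracting invariant manifold is $C^k$ when the normal contraction rate exceeds $k+1$ times the absolute value of every tangential exponent.

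[9] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984); A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[10] P. Clusella, B. Pietras, and E. Montbrió, *Chaos* **32**, 013105 (2022).

[11] P. Gandhi, E. Knobloch, and C. Beaume, *Phys. Rev. E* **92**, 062914 (2015), where phase slips are counted for a periodically modulated detuning.
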